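\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathtools,enumitem,url}
\usepackage[vmargin=2.2cm,hmargin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sumodd}{\sum_{\chi(-1)=-1}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the bounds for the Kummer ratio]
{A short proof of the bounds for the Kummer ratio\\ of prime cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kummer's ratio compares the relative class number of a prime cyclotomic field with its predicted size. Kandhil, Languasco, Moree, Saad Eddin and Sedunova bounded it in the absence of a Siegel zero, in the presence of one, and under the Riemann Hypothesis for the odd characters. We give a short proof of all three bounds, in a slightly sharper form. The sum over zeros in the original argument is replaced by a sieve estimate, Parseval's identity and the first term of the Taylor series of the logarithm.
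\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an odd prime, let $K=\Q(\zeta_q)$, and let $K^+$ be the \emph{maximal real subfield} of $K$. The quotient of the \emph{Dedekind zeta functions} of these two fields is
\[
\frac{\zeta_K(s)}{\zeta_{K^+}(s)}=\prod_{\chi(-1)=-1}L(s,\chi),
\]
a product over the $(q-1)/2$ odd Dirichlet characters modulo $q$. This note is about its size at $s=1$.

\subsection{Kummer's conjecture}
Dividing the class number of $K$ by that of $K^+$ gives an integer $h_1(q)$, the \emph{relative class number}.

\begin{Defi}
The \emph{Kummer ratio} and its logarithm are
\[
R(q):=\frac{h_1(q)}{2q}\Bigl(\frac{4\pi^2}{q}\Bigr)^{\frac{q-1}{4}}
\quad\text{and}\quad r(q):=\log R(q).
\]
\end{Defi}

The analytic class number formula (see \cite[Ch.~4]{Wash}) says that
\begin{equation}\label{hasse}
R(q)=\prod_{\chi(-1)=-1}L(1,\chi).
\end{equation}

\begin{conj}[Kummer, 1851]
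We have $\lim_{q\to\infty}R(q)=1$.
\end{conj}

Granville \cite{Gr} showed that this is incompatible with two standard conjectures on primes, so one asks how far from $1$ the ratio can be. Ankeny and Chowla \cite{AC} proved that $r(q)=o(\log q)$. Sharper bounds are due to Masley and Montgomery \cite{MM}, Puchta \cite{Puchta}, Lu and Zhang \cite{LZ} and Debaene \cite{Deb}; for upper bounds see also \cite{JK}. In 2024, Kandhil, Languasco, Moree, Saad Eddin and Sedunova \cite[Theorem~1]{KLMSS} improved on \cite{MM,Puchta,LZ,Deb}.

We give a short proof of their theorem, in the following form. Here $E_1(x):=\int_x^\infty e^{-t}\,dt/t$, and a \emph{Siegel zero} is the possible exception to the classical zero-free region (see Section~\ref{sec:siegel}, and Remark~\ref{rem:def} for other conventions).

\begin{Thm}\label{main}
There are effectively computable absolute constants $C$ and $q_1$ such that the following hold for every prime $q\ge q_1$.
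\begin{enumerate}[label={\arabic*)},ref=\arabic*,wide]
\item\label{p1} If no $L$-series of an odd character modulo $q$ has a Siegel zero, as is the case when $q\equiv1\md 4$, then
\[
\max\{R(q),R(q)^{-1}\}<C\log q.
\]
\item\label{p2} If one of these $L$-series has a Siegel zero $\beta_0$, then
\[
C^{-1}<R(q)\,e^{E_1(1-\beta_0)}<C(\log q)^2.
\]
\item\label{p3} If all of these $L$-series satisfy the Riemann Hypothesis, then
\[
\max\{R(q),R(q)^{-1}\}<\log q.
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
Let $\ell(q)$ tend monotonically to infinity. In \cite{KLMSS} the bound in Part~\ref{p1} is $e^{0.41}(\log q)\ell(q)$, and in Part~\ref{p2} both $R(q)e^{E_1(1-\beta_0)}$ and its reciprocal are bounded by $e^{0.41}(\log q)^2\ell(q)$, for $q\ge q_0(\ell)$. These statements follow from Theorem~\ref{main} with any $q_0\ge q_1$ such that $\ell(q_0)\ge C$. The bound of \cite{KLMSS} in Part~\ref{p3} is $e^{0.41}\log q$.
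\end{Rem}

The difficulty lies in the number of factors in \eqref{hasse}. Apart from the effect of a Siegel zero, classical estimates determine each $\log|L(1,\chi)|$ from a short Euler product with an error $O(1)$. One has to show that the \emph{sum} of these $(q-1)/2$ errors is still $O(1)$. In \cite{KLMSS} this is done with the explicit formula and an estimate from \cite{LZ} for a sum over the zeros of all the $L$-series. We instead write each error as $\log|1+z_\chi|$, where $z_\chi$ is a sum over the integers free of small prime factors. A sieve counts these integers accurately in residue classes, so $\sum z_\chi$ and $\sum|z_\chi|^2$ are bounded, and this is enough. The idea is adapted from the ``pretentious'' proofs of Linnik's theorem, above all that of Koukoulopoulos \cite[Ch.~27]{Kbook}; see Remark~\ref{rem:credit}.

Section~\ref{sec:prelim} states the textbook results that we use. Section~\ref{sec:lemmas} splits $r(q)$ into two parts and proves three lemmas, from which Theorem~\ref{main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:remarks} compares the argument with earlier work.

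\section{Preliminaries}\label{sec:prelim}

From now on $q$ is a sufficiently large prime, $p$ denotes a prime, and $\log_2q:=\log\log q$. All implied constants are absolute, and they and the $o(1)$ terms are effective.

\subsection{Primes and sifted integers}
We use without comment the estimates of Chebyshev and Mertens
\[
\pi(t)\ll\frac{t}{\log t},\qquad
\sum_{p\le t}\frac{\log p}{p}\ll\log t,\qquad
\prod_{p\le t}\Bigl(1-\frac1p\Bigr)\ll\frac1{\log t}\qquad(t\ge2).
\]
As usual, $\pi(t;q,a)$ counts the primes $p\le t$ with $p\equiv a\md q$.

\begin{CThm}[Brun--Titchmarsh; {\cite[Theorem~2]{MVsieve}}]\label{BT}
If $q\nmid a$ and $t>q$, then
\[
\pi(t;q,a)\le\frac{2t}{(q-1)\log(t/q)}.
\]
\end{CThm}

\begin{CThm}[Fundamental lemma of the sieve]\label{FL}
Let $X>0$ and $y\ge2$, and let $P$ be a product of distinct primes not exceeding $y$. Let $\mathcal A$ be a finite set of positive integers such that $\bigl|\#\{n\in\mathcal A: d\mid n\}-X/d\bigr|\le1$ for all $d\mid P$. Then, for every $u\ge1$,
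\[
\#\{n\in\mathcal A:(n,P)=1\}
=\bigl(1+O(e^{-u})\bigr)X\prod_{p\mid P}\Bigl(1-\frac1p\Bigr)+O(y^u).
\]
\end{CThm}

This is a special case of \cite[Theorem~18.11]{Kbook}, which has $u^{-u/2}$ in place of $e^{-u}$.

\subsection{Siegel zeros}\label{sec:siegel}
The two analytic facts that we need each concern a single non-principal character $\chi$ modulo $q$.

\begin{CThm}[{\cite[Theorems~11.3 and~11.4]{MVbook}}]\label{ZF}
There is an absolute constant $c\in(0,1)$ such that $L(s,\chi)$ has no zero in the region
\[
\Re(s)>1-\frac{c}{\log\bigl(q(|\Im(s)|+4)\bigr)},
\]
except possibly for one simple real zero $\beta_0<1$ when $\chi$ is quadratic. For $1\le\sigma\le2$ we have
\[
\frac{L'}{L}(\sigma,\chi)=\frac{1}{\sigma-\beta_0}+O(\log q),
\]
where the first term is omitted if $L(s,\chi)$ has no such zero.
\end{CThm}

We call $\beta_0$ the \emph{Siegel zero} and its character \emph{exceptional}. There is only one quadratic character modulo $q$, and it is even when $q\equiv1\md4$.

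\begin{CThm}[{\cite[Ch.~20]{Dav}}]\label{RH}
If $L(s,\chi)$ satisfies the Riemann Hypothesis, then
\[
\sum_{p\le t}\chi(p)\log p\ll\sqrt t\,(\log t)^2\qquad(t\ge q).
\]
\end{CThm}

\section{Connecting Kummer's ratio with sifted \texorpdfstring{$L$}{L}-series}\label{sec:lemmas}

Put
\[
\nu:=\frac{q-1}{2},\qquad y:=q^2(\log q)^4,\qquad
L_y(s,\chi):=L(s,\chi)\prod_{p\le y}\Bigl(1-\frac{\chi(p)}{p^s}\Bigr).
\]
For $q\nmid a'$ we have the orthogonality relation
\begin{equation}\label{orth}
\sumodd\chi(a)\overline{\chi}(a')=
\begin{cases}
\pm\nu&\text{if }a\equiv\pm a'\md q,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Take logarithms of absolute values in \eqref{hasse}, expand the Euler factors with $p\le y$, and apply \eqref{orth}. This gives
\begin{equation}\label{split}
r(q)=\nu\bigl(S(1)-S(-1)\bigr)+T,
\end{equation}
where
\[
S(b):=\sum_{\substack{p\le y,\ m\ge1\\ p^m\equiv b\md q}}\frac1{mp^m}
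\qquad\text{and}\qquad
T:=\sumodd\log|L_y(1,\chi)|.
\]

\subsection{Three useful lemmas}
The first lemma deals with the small primes, and the other two with $T$.

\begin{lem}\label{small}
For $b\in\{-1,1\}$ we have $0\le\nu S(b)\le\log_2q-\frac1{20}$.
\end{lem}

\begin{proof}
Every odd integer $n>1$ with $n\equiv b\md q$ satisfies
\begin{equation}\label{slots}
n=2jq+b\ge4j\nu\quad\text{for some integer }j\ge1.
\end{equation}
Hence $\pi(t;q,b)\le\lfloor t/(4\nu)\rfloor$. We use this for $t\le e^4q$, and Classical Theorem~\ref{BT} for larger $t$. By partial summation, the terms with $m=1$ contribute to $\nu S(b)$ at most
\[
\frac1{\log(y/q)}+\int_{4\nu}^{e^4q}\frac{dt}{4t}+\int_{e^4q}^{y}\frac{dt}{t\log(t/q)}
=\log_2q+1-\frac94\log2+o(1).
\]

Now let $m\ge2$. The terms with $p>q$ contribute at most $\nu\sum_{p>q}p^{-2}\ll1/\log q$. The terms with $p=2$ have $2^m\ge q-1$, so they also contribute $O(1/\log q)$. In the remaining terms $2<p<q$, and we write $p^m=2jq+b$ as in \eqref{slots}. Each $j$ occurs at most once. Each $m$ occurs at most $m$ times, because $X^m-b$ has at most $m$ roots modulo $q$. By H\"older's inequality, these terms contribute at most
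\[
\frac14\sum_{(p,m)}\frac1{mj}
\le\frac14\Bigl(\sum_{m\ge2}\frac{m}{m^3}\Bigr)^{1/3}\Bigl(\sum_{j\ge1}\frac1{j^{3/2}}\Bigr)^{2/3}
<\frac14\Bigl(\frac23\Bigr)^{1/3}3^{2/3}<\frac12.
\]
The lemma follows, since $\frac32-\frac94\log2=-0.059\ldots<-\frac1{20}$.
\end{proof}

\begin{lem}\label{moments}
The numbers $z_\chi:=L_y(1,\chi)-1$ satisfy
\[
\sumodd z_\chi\ll1\qquad\text{and}\qquad\sumodd|z_\chi|^2\ll1.
\]
\end{lem}

\begin{proof}
Let $P$ be the product of the primes $p\le y$ other than $q$. For $q\nmid a$, put
\[
N(t,a):=\#\{1<n\le t:\ n\equiv a\md q,\ (n,P)=1\}.
\]
All prime factors of the integers counted exceed $y$, so $N(t,a)=0$ for $t\le y$. We claim that
\begin{equation}\label{equi}
N(t,a)-N(t,-a)\ll\frac{t^{1-1/(2\log y)}}{q\log y}+\sqrt t\qquad(t>y).
\end{equation}
If $t\le y^2$, only primes are counted. As $t/q\ge\sqrt y$, Classical Theorem~\ref{BT} shows that both counts are $O(t/(q\log y))$, which suffices because $t^{1/(2\log y)}\le e$. If $t>y^2$, apply Classical Theorem~\ref{FL} to the positive integers up to $t$ in each of the two residue classes, with $X=t/q$ and $u=\log t/(2\log y)$. The main terms cancel, the integer $n=1$ contributes $O(1)$, and the error terms are those in \eqref{equi}. This proves the claim, and therefore
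\[
D(a):=\int_y^\infty\bigl(N(t,a)-N(t,-a)\bigr)\frac{dt}{t^2}\ll\frac1q+\frac1{\sqrt y}\ll\frac1q.
\]

Let $\chi$ be odd. Then $L_y(s,\chi)$ is the $L$-series of the non-principal character modulo $qP$ induced by $\chi$, so it is given at $s=1$ by its Dirichlet series. Pairing the classes $a$ and $-a$ and summing by parts, we find
\[
z_\chi=\sum_{\substack{n>1\\(n,P)=1}}\frac{\chi(n)}n=\sum_{a=1}^{\nu}\chi(a)D(a).
\]
If $1\le a,a'\le\nu$, then $a\not\equiv-a'\md q$. Hence \eqref{orth} gives
\[
\sumodd z_\chi=\nu D(1)\ll1
\qquad\text{and}\qquad
\sumodd|z_\chi|^2=\nu\sum_{a=1}^{\nu}D(a)^2\ll1.\qedhere
\]
\end{proof}

\begin{lem}\label{single}
For every non-principal character $\chi$ modulo $q$,
\[
\log|L_y(1,\chi)|=
\begin{cases}
\log\bigl((1-\beta_0)\log q\bigr)+O(1)&\text{if $\chi$ is exceptional},\\
O(1)&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
At $\sigma_1:=1+1/\log q$ the Euler product converges absolutely, and
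\[
\log|L_y(\sigma_1,\chi)|\ll\sum_{p>y}\frac1{p^{\sigma_1}}\ll\int_y^\infty\frac{dt}{t^{\sigma_1}\log t}\le\frac{\log q}{\log y}<1.
\]
On $[1,\sigma_1]$ the logarithmic derivatives of $L_y(s,\chi)$ and $L(s,\chi)$ differ by at most $\sum_{p\le y}(\log p)/(p-1)\ll\log q$. So the formula in Classical Theorem~\ref{ZF} also holds for $L_y'/L_y$, and we integrate its real part over $[1,\sigma_1]$. The error term contributes $O(1)$. In the exceptional case the other term contributes to $\log|L_y(1,\chi)|$ the amount
\[
-\int_1^{\sigma_1}\frac{d\sigma}{\sigma-\beta_0}=\log\frac{1-\beta_0}{\sigma_1-\beta_0}
=\log\bigl((1-\beta_0)\log q\bigr)+O(1),
\]
because $1\le(\sigma_1-\beta_0)\log q\le2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By \eqref{split} and Lemma~\ref{small},
\begin{equation}\label{reduce}
|r(q)-T|\le\log_2q-\frac1{20},
\end{equation}
so only $T=\sumodd\log|1+z_\chi|$ has to be estimated. If the odd character $\chi$ is not exceptional, then
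\begin{equation}\label{taylor}
\log|1+z_\chi|=\Re(z_\chi)+O(|z_\chi|^2).
\end{equation}
Indeed, for $|z_\chi|\le\frac12$ this is Taylor's formula. For $|z_\chi|>\frac12$ the left side is $O(1)$ by Lemma~\ref{single}, and both $1$ and $|z_\chi|$ are $O(|z_\chi|^2)$.

If no odd character is exceptional, we sum \eqref{taylor} and obtain $T\ll1$ from Lemma~\ref{moments}. With \eqref{reduce}, this proves Part~\ref{p1}.

Suppose next that one odd character is exceptional. Its $z_\chi$ is $O(1)$ by Lemma~\ref{moments}, so the sum of \eqref{taylor} over the other odd characters is still $O(1)$. Lemma~\ref{single} then gives
\begin{equation}\label{Tsiegel}
T=\log\bigl((1-\beta_0)\log q\bigr)+O(1).
\end{equation}
For $0<x\le1$ we have $E_1(x)+\log x=E_1(1)-\int_x^1(1-e^{-t})\,dt/t\ll1$. Thus $T+E_1(1-\beta_0)=\log_2q+O(1)$, and \eqref{reduce} becomes
\[
\bigl|r(q)+E_1(1-\beta_0)-\log_2q\bigr|\le\log_2q+O(1).
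\]
This is Part~\ref{p2}.

Finally, assume the Riemann Hypothesis for every odd $\chi$. Partial summation and Classical Theorem~\ref{RH} give, uniformly for $1<\sigma\le2$,
\[
\log|L_y(\sigma,\chi)|=\Re\sum_{p>y}\frac{\chi(p)}{p^\sigma}+O\Bigl(\frac1y\Bigr)
\ll\frac{\log y}{\sqrt y}\ll\frac1{q\log q}.
\]
Letting $\sigma$ tend to $1$ and summing over $\chi$, we get $T\ll1/\log q$. So $|T|<\frac1{20}$ for large $q$, and \eqref{reduce} gives Part~\ref{p3}.\qed

\section{Remarks on Theorem \ref{main}}\label{sec:remarks}

\begin{Rem}[Comparison with the original proof]
For Parts~\ref{p1} and~\ref{p2}, the proof in \cite{KLMSS} cuts the primes at $q^{\ell(q)}$ and at $e^q$. The middle range needs the truncated explicit formula and a bound for a sum over the zeros, up to height $q^4$, of all the odd $L$-series. That bound and the estimate for the last range are imported from \cite[Lemmas~1, 7 and~8]{LZ}. Here all this is replaced by Lemmas~\ref{moments} and~\ref{single} and by \eqref{taylor}. No zeros are counted, no lower bound for $1-\beta_0$ is needed, and one cut-off serves for all three parts. In addition, one application of H\"older's inequality replaces the three ranges and the extremal arrangement of prime powers in \cite[Lemma~1]{KLMSS}.
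\end{Rem}

\begin{Rem}[Sources of the ideas]\label{rem:credit}
The treatment of the terms with $m=1$ in Lemma~\ref{small}, and of $T$ in Part~\ref{p3}, follows \cite[\S4]{KLMSS}, which builds on \cite{LZ}. Counting the roots of $X^m-b$ to control prime powers goes back to \cite{AC} and \cite{Gr}.

Sieve substitutes for zero-density estimates appear in the proofs of Linnik's theorem by Elliott \cite{Ell}, by Granville, Harper and Soundararajan \cite{GHS}, by Koukoulopoulos \cite[Ch.~27]{Kbook} and by Sachpazis \cite{Sach}. The use of $L_y(s,\chi)$ together with a mean square over the characters comes from this circle of ideas. The closest result is the form of Linnik's theorem with weights $1/p$ in \cite[Ch.~27]{Kbook}, from which our estimates for $T$ in Parts~\ref{p1} and~\ref{p2} could also be derived. A version of \eqref{equi} is in \cite[\S2]{Sach}, and Lemma~\ref{single} is known, see \cite[Theorem~1.6]{K13} and \cite[Lemma~27.5]{Kbook}. What this note adds, besides the H\"older step, is the observation that the method applies to $R(q)$, and that at the single point $s=1$ it reduces to \eqref{taylor}.
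\end{Rem}

\begin{Rem}[Recent work on zeros]\label{rem:recent}
A 2026 preprint of OpenAI \cite{OAIsiegel}, simplified by Kerr \cite{Kerr} and Granville \cite{Gr26} among others, shows that $(1-\beta)\log q\gg1$ for every real zero $\beta<1$ of the $L$-series of a primitive quadratic character modulo $q$. Given this result, \eqref{Tsiegel} becomes $T\ll1$, and so
\begin{equation}\label{uncond}
\max\{R(q),R(q)^{-1}\}\ll\log q\qquad\text{for every odd prime }q.
\end{equation}
One could also reach \eqref{uncond} from the zero-free half-plane $\Re(s)>7/8$ of \cite{OAIquasi}, by arguing as for Part~\ref{p3} with $y=q^9$, but that moves the work into a far deeper theorem. The proof of Theorem~\ref{main} uses neither result.
\end{Rem}

\begin{Rem}[On the definition of a Siegel zero]\label{rem:def}
If $1-\beta_0\asymp1/\log q$, the conclusions of Parts~\ref{p1} and~\ref{p2} are equivalent up to the value of $C$. Hence the choice of the constant $c$ in the definition affects only $C$ and $q_1$.

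The proof in \cite{KLMSS} works with the exceptional zero of \cite[Ch.~19]{Dav}, which is the classical notion used here. However, \cite[\S2.2]{KLMSS} introduces the term through Stark's much narrower region, of width $1/(4(q-2)\log q)$. For large $q$ that region contains no zero, because $1-\beta_0\gg q^{-1/2}(\log q)^{-2}$ (see \cite[Ch.~14]{Dav}). Read in that way, the second part of \cite[Theorem~1]{KLMSS} is vacuous and the first part is unconditional. This version follows from \eqref{uncond}, and so relies on \cite{OAIsiegel}. Some input of that kind is unavoidable: by \eqref{reduce} and \eqref{Tsiegel}, the unconditional statement itself forces $1-\beta_0\gg1/((\log q)^3\ell(q))$ whenever the exceptional character is odd.
\end{Rem}

\end{document}
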